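\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bP}{\mathbb P}

\begin{document}

\title{Multiscale differentials and the components of residueless strata in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connected components of all strata of residueless differentials of genus $0$. These strata occur in the boundary of the spaces of multiscale differentials, and they were the remaining case of the classification of components of generalized strata. A stratum with at least three zeros is connected, apart from two families with two components and one stratum with six. As a consequence, we extend the irreducibility theorem of Liu and Osserman for pure-cycle Hurwitz spaces to covers with one branch point of arbitrary type, and we find all exceptions.
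\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The critical points and poles of a rational function form a configuration of points on $\bP^1$. Spaces of such configurations go back to Clebsch and Hurwitz, and the first question about them has always been whether they are connected.

They reappear in the moduli spaces of multiscale differentials \cite{BCGGM}. In genus $0$ and without residue conditions, a multiscale space is a modification of $\overline M_{0,n}$. Devkota, Robotis and Zahariuc \cite{DRZ} identified one series of these spaces with wonderful varieties, and proposed to describe the others combinatorially. However, the genus $0$ levels in the boundary of a higher genus stratum carry residue conditions. For example, if a rational component is joined by single nodes to several components with holomorphic differentials, then all its residues vanish. For these \emph{residueless strata} even $H^0$ was not known.

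Fix integers $\ba=(a_1,\dots,a_n)$ with $a_i\ge2$ and $\bb=(b_1,\dots,b_p)$ with $b_j\ge1$. Put $d=\sum b_j$, and assume
\begin{equation}\label{RH}
\sum_i(a_i-1)=d+p-2 .
\end{equation}
Let $\cR(\ba;\bb)\subset M_{0,n+p}$ be the locus where the differential with zeros $z_i$ of orders $a_i-1$ and poles of orders $b_j+1$ has no residues. All zeros and poles are labeled. Such a differential is $df$ for a rational function $f$ of degree $d$. The stratum is smooth of dimension $n-2$ if $n\geq2$, and it is nonempty exactly when $a_i\le d$ for all $i$ \cite{SX,GT}. We assume this throughout.

\subsection{The classification}
The components of strata were classified by Kontsevich and Zorich \cite{KZ} in the holomorphic case and by Boissy \cite{B} in the meromorphic case. Lee \cite{L} treated residueless strata of positive genus, and Lee and Wong \cite{LW} treated the other residue conditions. Chen and Yu \cite[\S3]{CY} single out residueless strata of genus $0$ as the only remaining case and pose it as a problem. For $n\le2$ these strata are explicit finite sets -- see \S\ref{S:states}. We settle all other cases.

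\begin{thm}\label{main}
Let $n\ge3$. Then $\cR(\ba;\bb)$ is connected, except in the following cases.
\begin{enumerate}
\item[(I)] Some $a_i\ge d-1$ and all the other $a_k$ are odd. There are two components.
\item[(II)] $n=3$, all $b_j=1$, and all $a_i$ are odd. There are two components.
\item[(III)] $\ba$ is a permutation of $(4,4,5)$ and $\bb=(1^6)$. There are six components.
\end{enumerate}
\end{thm}

\subsection{Relation to Hurwitz spaces}
Forgetting the labels gives a statement about factorizations of permutations.

\begin{cor}\label{hurwitz}
Let $n\ge3$. Consider the transitive $n$-tuples of cycles in $S_d$, of lengths $a_1,\dots,a_n$ in some order, whose product has cycle type $\bb$. They form one orbit under Hurwitz moves and conjugation, unless \textup{(I)} holds and the $b_j$ are pairwise distinct. In that case they form two.
\end{cor}

When all $a_i=2$ this is classical -- see \cite{Kl}. When at most one $b_j$ exceeds $1$, it follows from the theorem of Liu and Osserman \cite{LO}, whose results also account for (II) and (III). The case $a_1=d$ belongs to the topological classification of polynomials \cite{KhZ}. The sign that separates the components in (I) is a version of the invariant of plane trees conjectured by Kochetkov and established by Zapponi \cite{Z}. A similar parity appears for generic isoresidual fibers \cite{CGPT}.

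The main case of the proof is $n=3$, where the stratum is a curve. As in \cite{LT,LW}, we study it through its multiscale boundary points. We encode these as necklaces and show that the components are the orbits of one combinatorial move. If all $b_j=1$, this is Wilson's sliding puzzle on a theta graph \cite{W}, and (III) is his exceptional graph. In general the pieces have different and varying sizes. We solve the puzzle in \S\ref{S:large} and \S\ref{S:small}, and pass to arbitrary $n$ in \S\ref{S:merge}.

\section{Residueless strata}\label{S:prelim}

Write $\cR=\cR(\ba;\bb)$ and $t=d-p$. The differences of the critical values $v_i=f(z_i)$ are period coordinates. Where the $v_i$ are distinct, $f$ is described by its monodromy. This is a transitive tuple of cycles $\sigma_i$ of lengths $a_i$, with a labeling of the cycles of the product. Moving the $v_i$ acts by Hurwitz moves.

The multiscale compactification $\overline\cR$ is a smooth proper stack \cite{BCGGM}, \cite[\S4]{CMZ}. Hence each boundary point lies in the closure of exactly one component of $\cR$. We only use two-level graphs with one edge, for which the prong-matching is unique up to equivalence. If $\ba=\ba'\sqcup\ba''$ and $\bb=\bb'\sqcup\bb''$, the corresponding boundary stratum is
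\begin{equation}\label{product}
\cR(\ba',\kappa;\bb')\times\cR(\ba'';\kappa,\bb''),
\end{equation}
with $\kappa$ determined by \eqref{RH}. When $\ba''$ has two entries and $\bb''$ is empty, we speak of \emph{merging} two zeros.

\begin{lem}\label{LO}
Suppose that $t=0$ and $n\ge3$. Then Theorem \ref{main} holds if $n=3$ or if some $a_i$ is even.
\end{lem}

\begin{proof}
We use two results of \cite{LO}. The Hurwitz space of genus $0$ covers with labeled branch points and local monodromies single cycles of lengths $a_i$ is connected. Their monodromy group is $A_d$ if all $a_i$ are odd and $S_d$ otherwise, except for $(4,4,5)$, where it is a doubly transitive subgroup of index $6$ in $S_6$.

A point of $\cR$ with distinct $v_i$ is such a cover with an ordered regular fiber. So the number of components is at most the index of the monodromy group. Equality holds for $n=3$, when the cover is rigid and has no automorphisms.
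\end{proof}

\begin{prop}\label{sign}
In case \textup{(I)} there is a locally constant function $\varepsilon$ on $\cR$ that takes two opposite nonzero values. Exchanging two poles of equal order changes its sign.
\end{prop}

\begin{proof}
Say $a_1=d-\eta$ with $\eta\in\{0,1\}$, and normalize so that $z_1=\infty$ and $v_1=0$. Up to a scalar, $f=\prod_{j=1}^N(z-q_j)^{-e_j}$. Here $N=p+\eta$ and $e_j=b_j$ for $j\le p$, while $e_N=-1$ if $\eta=1$. Thus
\[
\sum_j\frac{e_j}{z-q_j}=a_1\frac{\prod_{i\ge2}(z-z_i)^{a_i-1}}{\prod_j(z-q_j)} .
\]
Multiplying the residues at the $q_j$ shows that the affine invariant function
\[
\varepsilon=\prod_{j<l}(q_j-q_l)\Big/\prod_{j}\prod_{i\ge2}(q_j-z_i)^{(a_i-1)/2}
\quad\text{satisfies}\quad
\varepsilon^2=(-1)^{\binom N2}a_1^N\Big/\prod_je_j .
\]
It remains to see that both signs occur. This is clear if $t=0$, so assume $b_1\ge2$. Note that $p\ge4$ by \eqref{RH}.

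Cut the boundary of a half-infinite cylinder into intervals of lengths $b_1-\eta,b_2,\dots,b_p$, and attach to them half-infinite cylinders of circumferences $b_1,\dots,b_p$. If $\eta=1$, attach one more to the unused interval. The result is a multiple of $df/f$ for a function in which $z_2,\dots,z_n$ coincide. By \eqref{product} it is a limit of points of $\cR$.

The construction and the formula for $\varepsilon^2$ make sense for real $b_2,b_3>0$. Deform $(b_2,b_3)$ linearly to $(b_3,b_2)$. Then $\varepsilon^2$ stays on a ray, so $\varepsilon$ returns to its initial value. Exchanging the labels $2$ and $3$ now gives the opposite value.
\end{proof}

\section{Boundary points as necklaces}

From here through \S\ref{S:small} we assume $n=3$.

\subsection{States}\label{S:states}
Cut a residueless differential with two zeros along all its saddle connections. It falls into a cyclic sequence of bigons, one for each pole. We call them \emph{tiles}. Tile $j$ has angles $2\pi u$ and $2\pi(b_j+1-u)$ for some $1\le u\le b_j$. The cyclic order and the angles determine the differential.

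A \emph{state of color $1$} is a boundary point \eqref{product} with $\ba''=(a_2,a_3)$. Other colors are defined similarly, and the color is $1$ unless we say otherwise. A state consists of two pieces of data.

The \emph{necklace} is the cyclic sequence of tiles on the upper level. Tile $j$ has angle $2\pi u_j$ at the node. We draw it as an interval of length $u_j$, with integer endpoints, in the circle $\mathbb R/\kappa\mathbb Z$ of directions at the node.

The \emph{chain} is the list, from \emph{top} to \emph{bottom}, of the $k\ge0$ tiles of the marked poles on the lower level. Tile $j$ has angles $2\pi(x_j+1)$ at $z_2$ and $2\pi(y_j+1)$ at $z_3$, where $x_j+y_j=b_j-1$. The bigon of the node has angles $2\pi(m+1)$ and $2\pi(m'+1)$.

Such data form a state exactly when
\[
m=a_2-1-\sum(x_j+1)\ge0,\qquad m'=a_3-1-\sum(y_j+1)\ge0,\qquad \kappa=m+m'+1 .
\]
Put $\mu=\min(m,m')$. Integer points of the circle are \emph{beads}, and the midpoints between them are \emph{gaps}. A bead is a \emph{bar} if it is an endpoint of a tile, and a \emph{blank} otherwise. Necklace tile $j$ has $u_j-1$ blanks, and we say that it holds $b_j-u_j$ \emph{tokens}. It is a \emph{unit} if it has no blanks and \emph{full} if it has no tokens. A tile is \emph{small} if $b_j=1$ and \emph{large} otherwise.

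By \eqref{RH}, the total numbers $\tau$ of tokens and $\beta$ of blanks satisfy
\begin{equation}\label{count}
\begin{aligned}
\tau&=a_1-p+k, &\beta&=d-a_1-\textstyle\sum b_j,\\
m-\beta&=p-a_3+\textstyle\sum y_j,\qquad & m'-\beta&=p-a_2+\textstyle\sum x_j,
\end{aligned}
\end{equation}
where the sums run over the chain. We write $P\sim P'$ if two states lie in the closure of the same component.

\subsection{Flips}
A \emph{chord} consists of a \emph{tail} $\theta\in\frac12\mathbb Z/\kappa\mathbb Z$ and the \emph{head} $\theta+m+\frac12$. One end is a bead and the other a gap. Its \emph{arc} runs from tail to head. The tail is associated with the top of the chain and the head with the bottom. The \emph{flip} along a chord acts at both ends at once, by the following rules.
\begin{enumerate}
\item A blank is deleted, so its tile gains a token. The end becomes a gap.
\item At a gap of a tile with a token, a blank is inserted. The end becomes that blank.
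\item At a bar, the tile at the associated end of the chain is \emph{popped}. It is inserted as a full tile, and the end becomes the gap that leaves $x_j$ of its blanks on the arc.
\item At a gap of a full tile, the tile is \emph{pushed} onto the associated end of the chain, with $x_j$ the number of its blanks on the arc. The end becomes a bar.
\end{enumerate}
There are two exceptions. If both ends are interior to one tile, the state does not change. If (3) is called for and the chain is empty, then the tile containing the other end \emph{leaps} to that bar, keeping its length.

The rules are symmetric under reversing the circle and exchanging top and bottom.

\begin{prop}\label{flips}
Every component of $\overline\cR$ contains states of every color. Two states of the same color are equivalent if and only if they are related by flips.
\end{prop}

\begin{proof}
A disc with one pole and polygonal boundary, with all angles at least $\pi$, can be built from a half-strip on each side and an infinite sector at each corner. It varies continuously with the sides and angles.

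Let $v_1$ run along the perpendicular bisector of $[v_2,v_3]$, and let $\phi\in(-\frac\pi2,\frac\pi2)$ be the signed base angle of the triangle $v_1v_2v_3$. For integers $c_1\ge0$ and $c_2,c_3\ge1$, let $F_c(\phi)$ be the three-sided disc with angles
\[
2\pi c_1+\pi-2\phi,\qquad 2\pi c_2+\phi,\qquad 2\pi c_3+\phi
\]
at $z_1,z_2,z_3$. For $c_1=0$ and $\phi>0$, this means the Euclidean triangle with a bigon attached to its base.

As $\phi\to\pm\frac\pi2$ the base becomes negligible, and its normal determines a direction at the node. For $\phi\to\frac\pi2$ and $c_1\geq1$, the limit is a tile of length $c_2+c_3$ with $c_1-1$ tokens. The normal points at the blank at distance $c_2$ from the end of the tile. If $c_1=0$, the limit is instead a bar and a chain tile with $x=c_2-1$. For $\phi\to-\frac\pi2$, the limit is a tile of length $c_2+c_3-1$ with $c_1$ tokens, and the normal points at the gap at distance $c_2-\frac12$. These two limits are related by rules (1)--(4).

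Given a state and a chord, choose $c$ to match the bead end and $c'$ to match the gap end. Join the sides of $F_c(\phi)$ to those of $F_{c'}(-\phi)$ by three strings of bigons: the tiles in the arc, the tiles in the complementary arc, and the rest of the chain. This is a path in $\cR$ from the state to its flip.

In the first exception, the two discs are replaced by one quadrilateral whose angles stay at least $\pi$, and the path returns to the same state. In the second, the triangle and $F_{c'}(-\phi)$ share their base. Their union has two corners at $z_1$, with angles $\alpha$ and $2\pi(c_1'+1)-\alpha$. Turning $v_2$ about $v_1$ until the second angle is the small one performs the leap.

Every component contains a state. Indeed, take a surface with noncollinear $v_i$ and shrink a saddle connection, together with those parallel to it. A chord with an end at a bar then gives a surface containing a triangle $z_1z_2z_3$. Shrinking its sides gives states of all colors.

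Finally, $\lambda=(v_1-v_2)/(v_3-v_2)$ is a finite map $\overline\cR\to\bP^1$, unramified on $\cR$. The preimage of $\bP^1\setminus[0,1]$ is a union of discs centered at the poles of $\lambda$. The disc around a state has $2\kappa$ sides, one for each chord, and the paths above cross them. A path lands directly in the disc of a state, except that a leap may first pass through discs centered at points of $\cR$. Those discs have just two sides, and the leap crosses both. Hence the discs met by successive flips fill the whole component.
\end{proof}

We will use the following consequence of the construction. Given a chord with tail at a bar, shrinking the side $z_1z_2$ of the triangle gives an equivalent state of color $3$. Its chain consists of the tiles contained in the arc, in order. The same holds for color $2$ and the complementary arc.

\subsection{Two basic maneuvers}
A flip that uses only rules (1) and (2) makes a blank \emph{hop} over $m$ beads. This is the same as hopping over $m'$ beads in the other direction.

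\begin{lem}\label{march}
\textup{(a)} If two blanks can hop freely in both directions, then they can be brought to visit every gap between the other beads.

\textup{(b)} A state with nonempty chain and at least two tokens is equivalent to one with a shorter chain.
\end{lem}

\begin{proof}
(a) Use hops over $\mu$ beads. Advance the first blank until the second is among the next $\mu$ beads. Now hop the first and then the second forward, and hop the first and then the second backward. Each forward hop passes the other blank, and neither backward hop does. So both blanks have moved back by one bead. Repeat this.

(b) Draw two tokens as extra marked beads in their tiles. A hop into such a tile moves the mark over $\mu$ unmarked beads to the next unmarked bead. This is possible in either direction, unless the destination is a bar, in which case the flip shortens the chain. The same four moves as in (a) shift both marks forward by one bead. So a bar is eventually reached.
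\end{proof}

\begin{lem}\label{fill}
Let $\mu\ge1$. Suppose that $P$ and $P'$ differ by exchanging a unit with an adjacent non-unit $W$. Then there is a chord whose head is a gap of $W$ in both states, and whose tail is not interior to the union of the two tiles.
\end{lem}

\begin{proof}
Let the union be $[0,u+1]$. Take the head $j+\frac12$ with $\max(1,u-m')\le j\le\min(u-1,m)$.
\end{proof}

Suppose that $W$ has a token, and flip along this chord. If the flip is a leap, it takes $P$ and $P'$ to the same state. Otherwise it gives two states that differ in the same way, with $W$ longer.

\section{Strata with a zero of large order}\label{S:large}

In this section $a_1\ge a_2,a_3$ and $a_1\ge p$. A state is \emph{plain} if its chain is empty. It then has $m=a_2-1$, $m'=a_3-1$ and $\beta=d-a_1$.

Consider a state whose chain is one tile $V$. It has a token. Turn one token into a marked blank $y$, and call the resulting necklace $N$ and its length $\nu$. Denote the state by $Q_\sigma(y)$, where $\sigma=a_2-1-x_V$. The possible values of $\sigma$ are the integers in
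\begin{equation}\label{range}
[\nu-a_3+1,\,a_2-1]\cap[1,\nu-1].
\end{equation}
For a bar $y$ of $N$, let $Q_\sigma(y)$ be the plain state with $V$ inserted at $y$ as a full tile. In all cases one flip gives
\begin{equation}\label{step}
Q_\sigma(y)\sim Q_\sigma(y+\sigma).
\end{equation}

Call $Q_\sigma(y)$ \emph{stuck} if no bar can be reached by using \eqref{step} and moving the mark within a tile. Let $U\ni y$ be the marked tile of a stuck state. Translation by $\sigma$ takes the blanks of $U$ into one tile, and so on periodically. Hence $V'=U+\sigma$ is a tile of the same length. In the state itself, the chords with tails at the endpoints of $U$ have heads at the first and last gaps of $V'$.

\begin{lem}\label{carrier}
If $V$ is large, then for fixed $N$ all the states $Q_\sigma(y)$ are equivalent. Consequently, a full large tile of a plain state can be moved to any bar, and the blanks of the other tiles can be redistributed arbitrarily among them.
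\end{lem}

\begin{proof}
We may assume $\nu\geq2$. Call $\sigma$ \emph{transitive} if all $Q_\sigma(y)$ are equivalent. This holds for $\sigma=1$ and $\sigma=\nu-1$ by \eqref{step}.

Suppose that $\sigma$ and $\sigma+1$ both lie in \eqref{range}. Let $A(y),B(y)\in\{0,1\}$ record whether $Q_\sigma(y)$ and $Q_{\sigma+1}(y)$ are equivalent to the plain state at a fixed bar. These functions have coprime periods and agree at bars. Moreover, $A$ has equal values at adjacent blanks. If neither were constant, the Chinese remainder theorem would give $y$ with
\[
A(y)=B(y+1)=1,\qquad A(y+1)=B(y)=0,
\]
which is impossible. So one of $\sigma,\sigma+1$ is transitive. The set \eqref{range} is nonempty, and its first interval contains $b_V\ge2$ integers. Hence every value is transitive or adjacent to a transitive one. In particular, full large tiles move freely in plain states.

Now suppose that $Q=Q_\sigma(y)$ is not equivalent to the associated plain states. Then it is stuck. If $V'$ has a token, pop $V$ along the chord to the first or last gap of $V'$. Shift the chord to the adjacent blank of $V'$ and push $V$ back. This changes $x_V$ by $-1$ or $+1$, as we choose, and keeps the necklace. So we reach a transitive $\sigma$, a contradiction.

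Hence $V'$ is full, say of length $b\ge2$. Write the necklace as $U\,C\,V'D$, and flip along the chord from the right endpoint of $U$. We get the necklace $U\,V\,C\,D$ with chain $V'$ and $y_{V'}=0$. This is again a counterexample, because full large tiles move freely. So we may assume that $b_V=b$ and $y_V=0$.

The same flip now preserves $m$, and the last tile of $VC$ becomes the new $V'$. By iteration, all tiles of $C$ are full of length $b$. Moving the mark by $\sigma$ repeatedly shows the same for all tiles of $N$. Then $a_1=p$ and $t\ge p$, which contradicts $3a_1\ge a_1+a_2+a_3=2p+t+1$.

For the last assertion, note that two necklaces which differ by moving one blank have a state $Q_\sigma(y)$ in common.
\end{proof}

\begin{lem}\label{plain}
Every state is equivalent to a plain one. In a plain state, a non-unit can be exchanged with an adjacent unit.
\end{lem}

\begin{proof}
Since $\tau\ge k$, Lemma \ref{march}(b) reduces the chain to at most one tile $V$. We are done unless $V$ is small and the state is stuck. In that case the flip from an endpoint of $U$ either empties the chain or replaces $V$ by the large tile $V'$. The second assertion follows from Lemmas \ref{fill} and \ref{carrier}.
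\end{proof}

Call an equivalence of plain states \emph{tame} if it preserves the cyclic order of the small tiles. Call a tile \emph{saturated} if it is full or contains all the blanks.

\begin{lem}\label{saturate}
Any large tile $X$ of a plain state can be saturated by a tame equivalence. If $\beta\ge2$, any two plain states with the same cyclic order of small tiles are equivalent.
\end{lem}

\begin{proof}
Suppose first that $X$ is an unsaturated non-unit. Since $\mu\ge1$, the chords with tails at the gaps of $X$ have two consecutive heads that are not interior to $X$. If both are bars, they bound a unit. We can then move the nearest non-unit other than $X$ across units until one of the two heads is a blank. That blank hops into $X$. Repeating this saturates $X$.

If $X$ is a unit, first saturate some non-unit $Y$. If there are blanks outside $Y$, Lemma \ref{carrier} gives one to $X$. Otherwise move $Y$ across the units until one of its blanks can hop into $X$. Now proceed as before.

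For the second assertion, saturate a tile $U$ with $b_U$ maximal. It moves freely. We must move any other large tile $X$ to any position.

If $\beta\ge b_U$, then $U$ is full and there are other blanks, which we can redistribute at will. We make $X$ full or give it all of them, and then it moves freely.

If $\beta<b_U$, let one blank hop from $U$ to $X$. Both are now non-units, so they cross all the other tiles. Put $X$ in the desired position, and move $U$ until the blank can hop back.
\end{proof}

\begin{prop}\label{largezero}
Theorem \ref{main} holds if $n=3$ and $a_1\ge p$.
\end{prop}

\begin{proof}
\emph{Case 1: $d-a_1\le1$.} For $2\le r<e$, the cycles $(1\dots e)$ and $(1\dots r)$ generate $A_e$ if $e$ and $r$ are odd, and $S_e$ otherwise. Indeed, their commutator is a $3$-cycle whose rotations generate $A_e$.

If $\beta=0$, leaps act in this way on the cyclic orders of the tiles, with $e=m+m'+1$ and $r=\mu+1$. If $\beta=1$, put the blank in a fixed large tile, which then moves freely. Leaps act in the same way on the other $e=m+m'-1$ tiles, provided that $\max(m,m')\ge3$. Otherwise $e\le3$, with equality only for $m=m'=2$. In all cases there are at most two components, and just one unless $m$ and $m'$ are even. Proposition \ref{sign} completes this case.

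\emph{Case 2: $d-a_1\ge2$.} By Lemma \ref{saturate}, we may assume that there are at least three small tiles, and it suffices to exchange two adjacent ones. If $\min(a_2,a_3)=2$, a leap does this. So assume $a_2,a_3\ge3$, and let $U$ be as above.

Suppose that $d-a_1<b_U$. Put all blanks in $U$ and apply \eqref{step} to a small tile $V$. Arrange $N$ so that $[0,1]$ is a small tile and $\sigma,\sigma+1$ are blanks of $U$. Then
\[
Q_\sigma(0)\sim Q_\sigma(\sigma)=Q_\sigma(\sigma+1)\sim Q_\sigma(1).
\]

Suppose that $d-a_1\ge b_U$. Take a state whose chain is one small tile $E$, in which $U$ is full and the large tiles fill an interval $[0,h]$. The chords with tails in the small tiles have heads $h-m',\dots,m$. Two consecutive ones lie in $[0,h]$. Since $U$ is the longest tile, we can order the large tiles so that $U$ contains both. Then a chord joins some small tile $E'$ to a blank of $U$.

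The flips from the two endpoints of $E'$ both push $U$, and they pop $E$ on opposite sides of $E'$. By Lemma \ref{carrier}, the results are equivalent to plain states that differ by exchanging $E$ and $E'$.
\end{proof}

\section{Strata without a zero of large order}\label{S:small}

In this section $t\ge1$ and $q_i=p-a_i\ge1$ for all $i$. The number $s$ of small tiles satisfies
\[
s\ge p-t=1+q_1+q_2+q_3 .
\]
By \eqref{count}, every state has
\begin{equation}\label{room}
k=q_1+\tau,\qquad m\ge\beta+1+\textstyle\sum y_j,\qquad m'\ge\beta+1+\sum x_j .
\end{equation}
In necklaces we write $S$ for a small tile, $L$ for a large unit, and $\bar L$ for a tile of length two. A gap is \emph{good} if it is the head of a chord with tail at a bar.

\subsection{Exchanging the top tiles}
Suppose that the top two tiles of the chain are a small tile $E$ and a tile $W$ with $y_W=0$. Write $(EW,N)$ and $(WE,N)$ for the two orders, with necklace $N$.

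\begin{lem}\label{loop}
\begin{enumerate}
\item[(a)] We have $(EW,N)\sim(WE,N)$ if a tile with two tokens has a good gap. The same holds if two distinct tiles with tokens have good gaps at distance at most $\mu$.
\item[(b)] Suppose that $N$ contains $LS$ with both gaps good. Then $(EW,N)\sim(WE,N')$, where $N'$ has $SL$ instead.
\item[(c)] Let $0\le\ell<\mu$, and let $g$ and $g+\ell$ be good. Suppose that the tiles at $g$ and $g+\ell+1$ are small and those at $g-1$ and $g+\ell$ are units. Then $(EW,N)\sim(WE,N')$, where in $N'$ the two small tiles are exchanged and moved one step left. For $\ell=0$ this reads $XSS'\mapsto S'SX$.
\end{enumerate}
If $x_W=0$ instead, the same holds with left and right interchanged.
\end{lem}

\begin{proof}
Start with the chord ending at the first good gap. Let $\ell$ be the distance to the second one, with $\ell=0$ in the first case of (a) and $\ell=1$ in (b). Perform four flips, shifting the chord between them by
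\[
\ell+\tfrac12,\qquad-(\ell+1),\qquad\ell+\tfrac12 .
\]
The bounds on $\ell$ ensure that the two ends work in disjoint parts of the necklace. The tail pops $E$, pops $W$, pushes $E$, and pushes $W$ with its original angles.

In (a), the head inserts two blanks and deletes them. In (b), it inserts a blank in $L$, pushes $S$, pops it to the left of $L$, and deletes the blank. In (c), it pushes both small tiles and pops them as stated.
\end{proof}

Flips along chords with tail at a blank do not touch the top of the chain. Each is either a hop or a push onto the bottom. A push lowers $\beta$ and raises $\tau$. So these flips lead to a \emph{terminal} state, from which they produce only hops. Since repeated hops of one blank are periodic, blanks then hop freely in both directions.

\begin{lem}\label{terminal}
Suppose that Lemma \ref{loop}\textup{(a)} applies to no state obtained from a given terminal state by hops. Then one of the following holds.
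\begin{enumerate}
\item[(T0)] $\beta=0$.
\item[(T1)] $\beta=1$ and $\{m,m'\}=\{h,2h\}$ with $h\ge2$. The necklace is $\bar LS^{h-1}LS^{h-1}LS^{h-1}$, and its large tiles have $b_j=2$.
\item[(T2)] $\beta=1$ and $m=m'$. The necklace is $\bar L\,C\,L\,D$, where $C$ and $D$ have $m-1$ tiles each and contain at most one large tile in total.
\item[(T3)] $m=m'=3$. The necklace is $\bar L\bar LLLL$, and the chain consists of small tiles.
\end{enumerate}
\end{lem}

\begin{proof}
There are $\kappa-\beta\ge\beta+3$ good gaps, and two tiles contain at most $\beta+2$ gaps. So the good gaps lie in at least three tiles. Consecutive good gaps are at distance at most $\beta+1\le\mu$. Hence (a) applies unless at least two tiles are full.

Let $\beta\ge2$. By Lemma \ref{march}(a), a full tile contains all blanks but at most one. So $\beta=2$, and the full tiles are two tiles of length two. If $\kappa\ge9$, at least three units are good. Two of their gaps are then consecutive good gaps, and (a) applies. If $\kappa=8$, then $m$ and $m'$ are coprime, so one blank visits every gap and hits the other full tile. Thus $\kappa=7$, and the chain is small by \eqref{room}. Since each blank hops into a unit, we get (T3).

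Let $\beta=1$ and $h=\gcd(m,m')$. The blank visits every $h$-th tile, so these tiles are large. Some tile is small, so $h\ge2$. The tile holding the blank and the next one it visits cut the necklace into runs of $m-1$ and $m'-1$ good units. If $\max(m,m')\ge3h$, one run contains two large tiles at distance $h$, and (a) applies.

If $\{m,m'\}=\{h,2h\}$, any of the three visited tiles can be made the middle of the long run. So (a) applies unless (T1) holds. If $m=m'$, any two gaps are within distance $\mu$, and we get (T2).
\end{proof}

\subsection{Connectedness up to relabeling}
Write $P\approx P'$ if $P\sim P'$ after a permutation of the labels of the small tiles.

\begin{prop}\label{transparent}
If $P$ and $P'$ differ by exchanging a small tile $E$ with an adjacent tile $W$ of the necklace, then $P\approx P'$.
\end{prop}

\begin{proof}
We may assume that $W$ is large. We first move the pair to an end of a chain, with $x_Wy_W=0$.

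If $W$ is a non-unit, Lemma \ref{fill} makes it full. If $m$ or $m'$ is at least $u_W+1$, the pair fits in the arc, or the complementary arc, of a chord with tail at one of its endpoints. Changing color then has the desired effect. Otherwise $m=m'=u_W$, and the chain is small by \eqref{room}. In that case one flip pushes $E$ and pops a small tile on the other side of $W$, so $P\approx P'$.

After renaming colors, we must show $(EW,N)\approx(WE,N)$. We may apply to both states any flips that do not touch $E$ or $W$. So assume that they are terminal. Since $W$ is large, \eqref{room} excludes (T3), and it gives $\kappa\ge4$ in (T0) and $m\ge3$ in (T2).

\emph{Case} (T0). If $N$ contains $LL$ or $SSS$, use Lemma \ref{loop}(a) or (c). Otherwise $N$ contains $LSSL$ or $LSLSL$, or it is the necklace $LSLS$.

Applying (b) and its inverse at disjoint places, in a suitable order, changes an $LS$ and an $SL$ in both states and preserves the order of $E$ and $W$. This produces $LL$ in the first two cases. In the last case, (b) takes one state to the necklace $SLLS$, and its inverse takes the other to $LLSS$. These necklaces agree up to relabeling, and (a) applies.

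\emph{Cases} (T1) and (T2). If $h\ge3$ in (T1), apply (c) with $\ell=2$ to $SSLSS$. If $m\ge4$ in (T2), apply (c) to $SSS$. If $m=3$ and $C=D=SS$, apply it to $SSLSS$. Up to a hop and a reflection, this leaves
\[
\bar LSLSLS\ \text{ with }\{m,m'\}=\{2,4\},\qquad \bar LSSLSL\ \text{ with }m=m'=3 .
\]
Both have three small tiles. So it is enough to reach a necklace with only two, since we can then pass to another terminal state. By \eqref{room}, $k\ge3$, and the bottom tile $Z$ has $b_Z\le2$.

In the first necklace, let $U$ be the tile that the blank visits next. Pop $Z$ along the chord with tail in $U$. If $Z$ is small, the chord from the old blank now ends in the full tile $U$, and its flip leads to (T0). If $b_Z=2$, its angles are forced by \eqref{room}, and that chord ends in a small tile, which we push.

In the second necklace, pop $Z$ along the chord with tail in the last $L$. It lands between the two adjacent small tiles. If $Z$ is small, one hop of the old blank makes the middle of $SSS$ good, and (c) applies. If $b_Z=2$, we have $\bar LS\bar LSLS\bar L$ with $m=4$ or $5$. The old blank then pushes a small tile, at once if $m=4$ and after one hop if $m=5$.
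\end{proof}

\begin{prop}\label{smallzero}
The stratum $\cR$ is connected.
\end{prop}

\begin{proof}
We use induction on $p$, together with Proposition \ref{largezero}.

\emph{Step 1: all states are related by $\approx$.} Popping from the top repeatedly brings a small tile $E$ into the necklace. Deleting it gives a state of the stratum with zeros $(a_1-1,a_2-1,a_3)$ and one small tile fewer. Here $a_i\ge t+3$, so there are still three zeros. By induction and Proposition \ref{sign}, any two states of this smaller stratum are related by $\approx$. So they are related by flips and relabeling, by Proposition \ref{flips}.

These flips are not leaps, since the chain is never empty. A flip that changes the state has a bar on its closed arc. It lifts to $\cR$ if we insert $E$ there, inside the arc. By Proposition \ref{transparent}, the place where $E$ is inserted does not matter.

It remains to show that the group $G$ of permutations of the small tiles that preserve a given component is the full symmetric group.

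\emph{Step 2: $t=1$.} Choose the color so that $q_1+1,q_2,q_3$ do not all have the same parity. Take a state with $\beta=0$, chain $(E_1,\dots,E_k)$ and necklace $LS_1\cdots S_{m+m'}$. Here $(k,m,m')=(q_1+1,q_2,q_3)$. The flip from the right endpoint of $L$ permutes the small tiles by a cycle of length $k+m+1$. The flip from its left endpoint gives a cycle of length $k+m'+1$. One of these is odd.

The first flip yields the necklace $LE_1S_1\cdots$, with $E_2$ on top. Alternatively, move $L$ past $S_1$ by Lemma \ref{loop}(b), flip from the left endpoint of $L$, and move $L$ back by using (b) twice. This yields $LS_1E_2\cdots$, with $E_1$ on top and everything else the same. So $G$ contains a $3$-cycle on $E_1,E_2,S_1$ for every such state. By (b) and the flips above, these triples connect all the small tiles. Hence $G$ is the full symmetric group.

\emph{Step 3: $t\ge2$.} Let $q_1$ be the smallest of the $q_i$. Consider a state with $\tau\ge2$ whose top two tiles are small. We claim that their transposition lies in $G$ if $\beta=0$ or $s<d-a_1$.

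Among the equivalent states with $\tau\ge2$ and the same two tiles on top, choose one with $\beta$ minimal. It is terminal, so we go through Lemma \ref{terminal}.

In (T0), Lemma \ref{loop}(b) brings two large tiles together, and (a) applies. In (T1), part (b) puts a small tile on the route of the blank, which contradicts minimality. In (T2), the inequality $s<d-a_1$ and \eqref{count} force a large tile into the chain, so $m\ge3$. One of $C,D$ is then a run of at least two small tiles. Part (c) with $\ell=0$ puts one of them in the place of $L$, which again contradicts minimality.

In (T3), the middle $L$ is good, so it has only one token. Pop the bottom tile along the chord with tail in this $L$. This gives $\bar LS\bar LL\bar LL$ with $m=4$. After the first blank hops, the second pushes that same tile, which is now full. The result has $\beta=1$, contrary to minimality. This proves the claim.

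If $s<d-a_1$, take a state whose chain consists of all the small tiles. Any adjacent pair in the chain reaches the nearer end after at most $(s-2)/2$ pops. At that point
\[
\tau\ge s/2+1-q_1\ge2 .
\]
So $G$ contains all adjacent transpositions.

If $s\ge d-a_1$, take a state with $\beta=0$ whose chain consists of $d-a_1$ small tiles. A small tile of the necklace can be pushed onto either end of the chain, while a tile is popped from the other end. If the necklace has no small tile, pop the top tile and let the new blank hop until it pushes that tile onto the bottom. In either case the transpositions given by the claim connect all the small tiles.
\end{proof}

Lemma \ref{LO} and Propositions \ref{largezero} and \ref{smallzero} prove Theorem \ref{main} for $n=3$.

\section{Merging zeros}\label{S:merge}

\begin{lem}\label{three}
If $n=3$, every component contains a state of any given color with $k=0$ or $\tau=0$.
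\end{lem}

\begin{proof}
Such states exist, since we may repeatedly turn a token into a blank and insert a chain tile into the necklace. This suffices if $\cR$ is connected or $t=0$. In the remaining case (I), say $a_1\ge d-1$. Lemma \ref{plain} treats color $1$. In a plain state, choose a chord with tail at a bar and no blank on its arc. The complementary arc contains $m'-\beta=p-a_2$ tiles, so the resulting state of color $2$ has no tokens. Color $3$ is symmetric.
\end{proof}

\begin{prop}\label{merge}
Let $n\ge4$ and $a_i+a_j-1\le d$. Then the closure of every component of $\cR$ contains a component of the stratum obtained by merging $z_i$ and $z_j$.
\end{prop}

\begin{proof}
It suffices to reach, by Hurwitz moves, a tuple in which $\sigma_i$ and $\sigma_j$ are adjacent and their supports share exactly one point. Any chosen cycles can be made consecutive while only the others are conjugated. Three consecutive cycles that are transitive on the union of their supports define a genus $0$ cover, and we may move them within their component.

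We first make the two supports meet. Take a shortest sequence of cycles from $\sigma_i$ to $\sigma_j$ in which neighbors meet. Its non-neighbors commute, so its first three members can be made consecutive without changing any member. Their component contains a surface with a triangle, that is, a triple with a common point. Passing to this triple shortens the sequence.

Now let $\sigma_i$ and $\sigma_j$ be adjacent and share $c\ge1$ points, with $c$ minimal. If $c\ge2$, their supports cover $a_i+a_j-c<d$ points. So some $\sigma_l$ meets this set and is not contained in it. For the triple $(\sigma_l,\sigma_i,\sigma_j)$, letting $v_i$ tend to $v_j$ gives a state with $k=c-1$. By \eqref{count}, $\tau$ is the number of points moved only by $\sigma_l$, which is positive. Since $\tau-k$ is constant, Lemma \ref{three} lowers $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
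We use induction on $n\ge4$. Put $m_i=a_i-1$, and assume $m_1\ge\dots\ge m_n$. By \eqref{RH}, $m_{n-1}+m_n\le d-1$. Let $\cR'$ be obtained by merging the last two zeros. By Proposition \ref{merge}, $\cR$ has at most as many components as $\cR'$.

If $\cR$ is of type (I), so is $\cR'$, and Proposition \ref{sign} finishes the proof. Assume that $\cR$ is not of type (I) and that $\cR'$ is disconnected. By Lemma \ref{LO}, we may also assume that $t\ge1$ or that all $a_i$ are odd.

\emph{Case 1: $\cR'$ is of type \textup{(I)}, and its distinguished zero is not the merged one.} Then $m_{n-1}$ and $m_n$ are odd. Merge $z_n$ instead with a non-distinguished zero of even order. This is allowed, since the non-distinguished orders sum to at most $p$. The new stratum has $t\ge1$ and two zeros of odd order, so it is connected.

\emph{Case 2: $\cR'$ is of type \textup{(I)}, and its distinguished zero is the merged one.} Then $m_{n-1}+m_n\ge d-2$, and $m_1,\dots,m_{n-2}$ are even with sum at most $p$. For $n\ge5$ this forces $\cR=\cR(3^5;1^6)$. For $n=4$ it forces $t\le2$.

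If $t=1$, then $m_1+m_2=d-1$ and $m_3+m_4=d-2$ is odd. Merging $z_1$ and $z_2$ then gives a connected stratum. If $t=2$, all $a_i$ equal one odd number $a$, and $d=2a$.

\emph{Case 3: $\cR'$ is of type \textup{(II)} or \textup{(III)}.} Then $n=4$ and $t=0$, so all $a_i$ are odd and $\cR'$ is of type (II).

Three families remain. In each, $\cR'$ has two components, and they are exchanged by transposing any two double poles. So it suffices to find a component of $\cR$ that is preserved by one such transposition. The table gives a nonempty boundary stratum \eqref{product} for each family.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\cR&\text{upper level}&\text{lower level}\\\hline
(a_1,\dots,a_4;1^d),\ a_i\le d-2&(a_4,a_4;1^{a_4})&(a_1,a_2,a_3;a_4,1^{d-a_4})\\
(a^4;\bb',1^{a-1}),\ t=2&(a,a;\bb')&(a,a,a;a,1^{a-1})\\
(3^5;1^6)&(3,3;1^3)&(3^4;3,1^3)
\end{array}
\]
Each lower level is connected by induction and has at least two double poles. Transposing them preserves each component of the boundary stratum, and hence the adjacent component of $\cR$.
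\end{proof}

\begin{proof}[Proof of Corollary \ref{hurwitz}]
The orbits correspond to the components of $\cR$ modulo permutations of zeros, and of poles, of equal order. In cases (II) and (III) these permutations act transitively, by the proof of Lemma \ref{LO}. In case (I), two poles of equal order exchange the components. If the $b_j$ are distinct, then $d\ge p+6$, so the distinguished zero is the only one of its order. Since $\varepsilon$ is invariant under permutations of the other zeros of equal order, the two components remain distinct.
\end{proof}

\end{document}
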